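\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Semifree actions and the Poincar\'e--Hopf theorem]
{Semifree symplectic circle actions and the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolman and Weitsman proved that a semifree symplectic circle action on a
compact connected manifold is Hamiltonian if its fixed set is finite and
nonempty. We prove this with no localization formula, index theorem or
characteristic class: if the action had no local minimum, the manifold
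would carry a vector field without zeros, although its Euler
characteristic is positive. We also shorten their computation of the
equivariant cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Consider a circle action, with generating vector field $X$, on a compact
connected symplectic manifold $(M^{2n},\omega)$ without boundary. The
action is {\bf symplectic} when the one-form $\eta=-i_X\omega$ is closed,
and {\bf Hamiltonian} when $\eta=d\mu$ for a function $\mu$, called a
moment map. It is {\bf semifree} when every point that is not fixed has
trivial stabilizer.

The extrema of a moment map are fixed points. Conversely, a fixed point
forces the existence of a moment map for K\"ahler actions \cite{Fr} and in
dimension four \cite{Mc}. In dimension six there are counterexamples, due to
McDuff \cite{Mc} with fixed tori and to Tolman \cite{To} with isolated
fixed points. The subject of this paper is the following positive result.

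\begin{Theorem}[Tolman--Weitsman \cite{TW}]\label{main}
A semifree symplectic circle action on a compact connected symplectic
manifold is Hamiltonian if its fixed points are isolated and there is at
least one of them.
\end{Theorem}

By a criterion of McDuff \cite{Mc}, it is enough to find a fixed point
with no negative weights. The earlier proofs that we know all obtain it
from a localization formula. Write $N_m$ for the number of fixed points
with $m$ negative weights. Tolman and Weitsman integrate the powers of an
equivariant class built from $c_1$, and solve a Vandermonde system to get
$N_m=\binom nm N_0$. Fel'dman \cite{Fe} uses the Conner--Floyd equations
for the Todd genus. Li \cite{Li} deduces the theorem in a few lines from
the identity $\sum_m N_m(-t)^m=\operatorname{Todd}(M)(1-t)^n$, which he
derives from the equivariant index theorem for a Dolbeault-type operator.
Jang \cite{Ja} extends that method to other weights.

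The proof given here needs no relation among the $N_m$. Multiply the
action of $\lambda\in S^1$ on $TM$ by the complex scalar $\lambda$. Tangent
vectors of weight $-1$ then become invariant. If there is such a vector at
every fixed point, we get an invariant vector field that is nonzero on the
fixed set. Its other zeros can be removed, because the orbit space has
dimension less than $2n$. So $\chi(M)=0$, which is absurd, since $\chi(M)$
is the number of fixed points. Twisting a bundle by a character is a
familiar device, but we have not seen it put to this use.

Section 3 contains this argument. It also contains a direct proof of
McDuff's criterion, which does without the rational approximation of
$\omega$ and the circle-valued moment map used in \cite{Mc,TW}. The only
topological tools are thus the Poincar\'e--Hopf theorem and general
position, which we recall in Section 2.

Tolman and Weitsman also proved an equivariant form of a theorem of
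Hattori \cite{Ha}. Give $(P^1)^n$ the diagonal circle action.

\begin{Theorem}[Tolman--Weitsman \cite{TW}]\label{coho}
For $M$ as in Theorem \ref{main}, there is a bijection between the fixed
sets of $M$ and $(P^1)^n$ under which $H^*_{S^1}(M,\Z)$ and
$H^*_{S^1}((P^1)^n,\Z)$ have the same restriction to the fixed set. The
restrictions of the equivariant Chern classes agree as well.
\end{Theorem}

Section 4 gives a shortened form of their proof of Theorem \ref{coho}.
That section does use localization, and it plays no part in the proof of
Theorem \ref{main}.

\section{Vector Fields}

This section collects the textbook facts that we need; see \cite{GP} for
the differential topology and \cite{MS} for the symplectic geometry. We
assume $n\geq 1$, as both theorems are trivial for a point.

\begin{RefTheorem}[Poincar\'e--Hopf]\label{PH}
If a vector field on a compact manifold $M$ has only nondegenerate zeros,
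then $\chi(M)$ is the sum, over the zeros, of the sign of the determinant
of its linearization.
\end{RefTheorem}

General position enters in two ways. First, a smooth loop has arbitrarily
small perturbations that miss any given countable family of submanifolds
of codimension at least two. Second, we have the following.

\begin{Lemma}\label{generic}
Let $s$ be a section of a real vector bundle whose rank exceeds the
dimension of its base. If the zero set of $s$ is compact, then $s$ agrees
outside a compact set with a section that has no zeros.
\end{Lemma}

\begin{proof}
Choose compactly supported sections $s_1,\dots,s_r$ that span the fibres
over a neighborhood $U$ of the zero set. For small $t\in\R^r$, the section
$s+\sum t_is_i$ has no zero outside $U$. The pairs $(b,t)\in U\times\R^r$
with $s(b)+\sum t_is_i(b)=0$ form a manifold of dimension less than $r$.
So for almost every $t$ there is no zero in $U$ either.
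\end{proof}

Now let $M$ be as in Theorem \ref{main}. By the equivariant Darboux
theorem, each fixed point $p$ is the center of a coordinate ball
$B_p\subset\C^n$ on which $\omega$ is standard and
\[
\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_n}z_n).
\]
The integers $w_j$ are the {\bf weights} at $p$. They equal $\pm1$, since
$p$ is isolated and the action is semifree. Let $k(p)$ be the number of
negative ones.

After shrinking the balls, choose an invariant metric that is Euclidean on
each of them. Polar decomposition then gives an invariant
$\omega$-compatible almost complex structure $J$ that is standard on each
$B_p$. We use $J$ to regard $TM$ as a complex vector bundle, and we put
$|v|^2=\omega(v,Jv)$. On $B_p$ we have
\begin{equation}\label{local}
X=(iw_1z_1,\dots,iw_nz_n),\qquad
\eta=d\Bigl(\tfrac12\sum_j w_j|z_j|^2\Bigr).
\end{equation}
The zeros of $X$ are the fixed points. At each of them the linearization
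of $X$ is invertible and complex linear, so its real determinant is
positive. Theorem \ref{PH} gives the classical formula
\begin{equation}\label{euler}
\chi(M)=\#M^{S^1}>0.
\end{equation}

\section{Finding a Minimum: Proof of Theorem \ref{main}}

Let $M$ be as in Theorem \ref{main}. The theorem is the conjunction of the
two lemmas below. The first is the new step.

\begin{Lemma}\label{minimum}
There is a fixed point $p$ with $k(p)=0$.
\end{Lemma}

\begin{proof}
Write $\lambda_*$ for the derivative of the action of $\lambda\in S^1$.
It is complex linear, so following it with multiplication by the scalar
$\lambda$ defines a second action on $TM$,
\[
\lambda\star v=\lambda\,(\lambda_*v),
\]
which still covers the given action on $M$.

Suppose that the lemma is false. Then every fixed point $p$ has a tangent
vector $v_p\neq0$ of weight $-1$, and $\lambda\star v_p=v_p$ for all
$\lambda$. Extend these finitely many vectors to a vector field on $M$, and
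average it with respect to $\star$. The result is a $\star$-invariant
vector field $V$ with $V(p)=v_p$ for every $p$. Its zero set is therefore a
compact subset of $M_0=M\setminus M^{S^1}$.

The circle acts freely on $M_0$. Hence the $\star$-invariant vector fields
on $M_0$ are the sections of the quotient vector bundle
\[
(TM_0)/{\star}\;\longrightarrow\; M_0/S^1 .
\]
This bundle has real rank $2n$, and its base has dimension $2n-1$. By Lemma
\ref{generic}, we can change $V$ on a compact subset of $M_0$ so that it
has no zeros at all. Then $\chi(M)=0$ by Theorem \ref{PH}, contradicting
\eqref{euler}.
\end{proof}

The second lemma is McDuff's criterion \cite{Mc}; a version for closed
one-forms of Morse--Bott type is \cite[Theorem 2.12]{MN}. We prove it to
keep the paper self-contained, using standard gradient flow arguments.

\begin{Lemma}[McDuff]\label{exact}
If there is a fixed point $p$ with $k(p)=0$, then $\eta$ is exact.
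\end{Lemma}

\begin{proof}
Let $\phi_t$ be the flow of $JX$. For a fixed point $q$, let $W_q$ be the
set of $y\in M$ such that $\phi_t(y)\to q$ as $t\to\infty$. On $B_q$ the
flow is $z_j\mapsto e^{-w_jt}z_j$. Thus
$W_q=\bigcup_{T=0}^\infty\phi_{-T}(D_q)$, where $D_q\subset B_q$ is the
disc of codimension $2k(q)$ on which the coordinates of negative weight
vanish. In particular $W_q$ is open when $k(q)=0$.

Consider the energy
\[
E(y)=\int_0^\infty |X(\phi_t(y))|^2\,dt\;\in[0,\infty].
\]
It has two properties.

(a) \emph{If $E(y)<\infty$, then $y$ lies in some $W_q$.} The integrand has
bounded derivative, so it tends to zero. The trajectory therefore
approaches the finite set $M^{S^1}$, and by continuity it converges to one
point of that set.

(b) \emph{On $W_p$, the function $E$ is smooth and $dE=\eta$.} On $B_p$ this
follows from \eqref{local}, since there $E=\frac12|z|^2$. Cartan's formula
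gives $L_{JX}\eta=d(\eta(JX))=-d|X|^2$. So on $\phi_{-T}(B_p)$,
\[
dE=d\Bigl(\phi_T^*E+\int_0^T\phi_t^*|X|^2\,dt\Bigr)
=\phi_T^*\eta-\int_0^T\phi_t^*L_{JX}\eta\,dt=\eta .
\]

Since $M$ is connected, it suffices to show that $\int_\gamma\eta=0$ for
every smooth loop $\gamma$ that starts in $W_p$. Since $\eta$ is closed, we
may perturb $\gamma$ so that it misses every $W_q$ with $k(q)>0$. We claim
that $\gamma$ then stays in $W_p$, so that (b) finishes the proof.

Otherwise, let $s>0$ be the first time with $\gamma(s)\notin W_p$. By (b),
\[
E(\gamma(r))=E(\gamma(0))+\int_{\gamma|_{[0,r]}}\eta
\]
is bounded for $r<s$. Fatou's lemma gives $E(\gamma(s))<\infty$. By (a),
$\gamma(s)\in W_q$ for some $q\neq p$, and $k(q)=0$ by the choice of
$\gamma$. But then $W_q$ is an open set disjoint from $W_p$ that contains
the limit point $\gamma(s)$ of $W_p$, which is impossible.
\end{proof}

This completes the proof of Theorem \ref{main}.

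\begin{Remark}
The vector field also counts the fixed points. Near a fixed point with
$k(p)=0$, the field $(z_1^2,\dots,z_n^2)$ is $\star$-invariant and has an
isolated zero of index $2^n$. Use it there in place of $v_p$ in the proof of
Lemma \ref{minimum}. The Poincar\'e--Hopf theorem for isolated zeros then
gives $\#M^{S^1}=2^nN_0$, in agreement with \cite[Lemma 3.1]{TW}.
\end{Remark}

\section{Polynomials on the Cube: Proof of Theorem \ref{coho}}

We keep the plan of \cite[Section 4]{TW}. The classes $a_j$, the sums over
fixed points of equal index, and the comparison of $a_j$ with $a_j^2$ all
come from there. The saving is that the identity $k=\sum a_j$ below
replaces their second family of classes, built from $-\mu$, and the lemmas
about it.

We quote two general results. Both concern a Hamiltonian circle action with
isolated fixed points on a compact manifold $M^{2n}$, with $d\mu=\eta$.
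Write $H^*(BS^1,\Z)=\Z[x]$.

\begin{RefTheorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]
\label{ABBV}
If $u\in H^*_{S^1}(M,\Z)$ has degree less than $2n$, then
$\sum_p u|_p/e_p=0$, where $p$ runs over the fixed points and $e_p$ is the
product of the weights at $p$.
\end{RefTheorem}

\begin{RefTheorem}[Kirwan \cite{Ki}; for this integral form see \cite{GT}]
\label{kirwan}
The $\Z[x]$-module $H^*_{S^1}(M,\Z)$ has a basis of classes $u_p$ of degree
$2k(p)$, indexed by the fixed points, with the following properties. The
restriction $u_p|_p$ is $x^{k(p)}$ times the product of the negative weights
at $p$, and $u_p|_q=0$ for every other fixed point $q$ with
$\mu(q)\leq\mu(p)$.
\end{RefTheorem}

Return to $M$ as in Theorem \ref{main}. Let $R_d$ be the group of functions
$f:M^{S^1}\to\Z$ such that $fx^d$ is the restriction of a class in
$H^{2d}_{S^1}(M,\Z)$. Then $R_0$ consists of the constants,
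$R_d\subset R_{d+1}$, and $R_dR_e\subset R_{d+e}$. The equivariant first
Chern class shows that $n-2k\in R_1$.

The group $R_d$ is spanned by the functions that come from the $u_p$ with
$k(p)\leq d$. Their values on the set $\{k\leq d\}$, ordered by $\mu$, form a
triangular matrix with diagonal entries $\pm1$. Hence
\begin{equation}\label{restrict}
\text{the restriction map } R_d\longrightarrow\Z^{\{k\leq d\}}
\text{ is bijective.}
\end{equation}

\begin{Proposition}\label{cube}
There is a bijection $(a_1,\dots,a_n):M^{S^1}\to\{0,1\}^n$ such that
$k=\sum a_j$ and, for each $d$, the monomials $a_I=\prod_{j\in I}a_j$ with
$|I|\leq d$ form a basis of $R_d$.
\end{Proposition}

This implies Theorem \ref{coho}. Apply the proposition to both $M$ and
$(P^1)^n$. The resulting bijection of fixed sets matches the groups $R_d$,
and hence the images of the restriction maps. It preserves $k$, so it also
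matches the restrictions $(1-x)^{k}(1+x)^{n-k}$ of the total equivariant
Chern classes.

The proof of the proposition rests on one lemma.

\begin{Lemma}\label{average}
For $f\in R_d$ there is a polynomial $P_f$ of degree at most $d$ such that
\[
\sum_{k(p)=m}f(p)=\binom nm P_f(m),\qquad 0\leq m\leq n.
\]
\end{Lemma}

\begin{proof}
These equations define a unique polynomial $P_f$ of degree at most $n$.
Suppose that its degree is $e>d$. Then $f\cdot(n-2k)^{n-e}\in R_{n-1}$, and
Theorem \ref{ABBV} gives
\[
\sum_{m=0}^n(-1)^m\binom nm P_f(m)\,(n-2m)^{n-e}=0.
\]
Up to sign, the left side is the $n$th finite difference of a polynomial of
degree exactly $n$. Such a difference is never zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
By \eqref{restrict} with $d=0$ we have $N_0=1$. Lemma \ref{average} with
$f=1$ then gives $N_m=\binom nm$. Let $p_1,\dots,p_n$ be the fixed points with
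$k=1$. By \eqref{restrict}, there is $a_j\in R_1$ that equals $1$ at $p_j$
and $0$ on the rest of $\{k\leq1\}$. Then $P_{a_j}(m)=m/n$, so $a_j=1$ at the
unique point with $k=n$.

The function $f=a_j^2-a_j\in R_2$ is nonnegative, because $a_j$ takes
integer values, and it vanishes where $k\in\{0,1,n\}$. If $n\leq2$, this says
that $f=0$. If $n>2$, then $P_f$ has three roots, so $P_f=0$ and again $f=0$.
Thus $a_j$ takes values in $\{0,1\}$. The elements $n-2k$ and $n-2\sum a_j$ of
$R_1$ agree on $\{k\leq1\}$, so $k=\sum a_j$ by \eqref{restrict}.

Let $I\subset\{1,\dots,n\}$ have $d$ elements. Since $k=\sum a_j$, the function
$a_I\in R_d$ vanishes where $k<d$. So $P_{a_I}$ has the roots $0,\dots,d-1$. As
$P_{a_I}(n)=1$, it cannot also have the root $d$. Hence there is a fixed point
with $k=d$ and $a_I=1$, and at this point $a_j=1$ exactly for $j\in I$. The map
$(a_1,\dots,a_n)$ is therefore onto $\{0,1\}^n$. It is bijective because there
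are $2^n$ fixed points.

Finally, order the subsets $I$ with $|I|\leq d$ by size. The values of the
corresponding $a_I$ on $\{k\leq d\}$ form a triangular matrix with ones on the
diagonal. By \eqref{restrict}, these monomials are a basis of $R_d$.
\end{proof}

\end{document}
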